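\documentclass[11pt]{article}
\usepackage[french, english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{theoreme}[thm]{Th\'eor\`eme}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{corollaire}[thm]{Corollaire}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Frobenius elements in extensions of $\Q$ ramified at 2 only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ be an odd prime. We construct irreducible $n$-dimensional mod $2$ Galois representations of the fields $\Q(\zeta_{2^m})$, unramified outside $2$, and prove that their projective Frobenius classes at any finite set of odd primes satisfy no algebraic relation. As a consequence, for every odd prime $q$, the odd part of the residue degree of $q$ is unbounded among number fields ramified at $2$ only.
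\end{abstract}

{\selectlanguage{french}
\begin{abstract}
Soit $n$ un nombre premier impair. Nous construisons des repr\'esentations galoisiennes modulo $2$ des corps $\Q(\zeta_{2^m})$, irr\'eductibles, de dimension $n$ et non ramifi\'ees hors de $2$. Leurs classes de Frobenius projectives en un ensemble fini de nombres premiers impairs ne v\'erifient aucune relation alg\'ebrique.
\end{abstract}
}

\section*{\bf Version fran\c{c}aise abr\'eg\'ee}
Demb\'el\'e~\cite{dembele} a obtenu, par un calcul de formes modulaires de Hilbert, un corps non r\'esoluble dont $2$ est le seul nombre premier ramifi\'e. Nous \'etudions ici tous les \'etages assez \'elev\'es de la tour cyclotomique, en toute dimension premi\`ere impaire $n$. Notons $\mathcal C$ la vari\'et\'e des classes de conjugaison semi-simples de $\PGL_n$ sur $\overline{\F}_2$.

\begin{theoreme} Soient $q_1,\dots,q_s$ des nombres premiers impairs distincts et $Z$ un ferm\'e strict de $\mathcal C^s$. Pour tout $m$ assez grand, le groupe de Galois absolu de $\Q(\zeta_{2^m})$ poss\`ede une repr\'esentation irr\'eductible dans $\GL_n(\overline{\F}_2)$, non ramifi\'ee hors de $2$, dont le $s$-uplet des classes de Frobenius en des places donn\'ees au-dessus des $q_i$ n'appartient pas \`a $Z$.
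\end{theoreme}

\begin{corollaire} Soit $q$ un nombre premier impair. La partie impaire du degr\'e r\'esiduel de $q$ dans les extensions galoisiennes finies de $\Q$ ramifi\'ees seulement en $2$ n'est pas born\'ee.
\end{corollaire}

La preuve ins\`ere dans la formule des traces des fonctions sph\'eriques de Drinfeld, qui isolent le terme central sans ajouter de ramification. On peut imposer que la repr\'esentation soit monomiale ou que son image ait un facteur de composition $\mathbf{PSL}_n(\F_{2^a})$ ou $\mathbf{PSU}_n(\F_{2^a})$. Nous ne savons pas exclure le premier cas.

\setcounter{thm}{0}
\section{\bf Introduction}
Let $\mathcal G$ be the Galois group of the maximal extension of $\Q$ unramified outside $2$. Ramification at infinity is always allowed. In this paper we prove that every Frobenius element of $\mathcal G$ generates a procyclic group whose prime-to-$2$ part is infinite. We deduce this from a density theorem for mod $2$ Galois representations.

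Gross~\cite{gross1} proposed to use modular forms mod $p$ to construct fields ramified at $p$ only, and conjectured that a non-solvable one exists for every $p$. The primes $p\ge 11$ are covered by work of Serre. The small primes were settled by Demb\'el\'e~\cite{dembele} for $p=2$, by Demb\'el\'e, Greenberg and Voight~\cite{dgv} for $p=3,5$, and by Dieulefait~\cite{dieulefait} for $p=7$. These three papers rest on the computation of particular eigenforms. The $2$-adic representations attached to finitely many eigenforms only reveal a virtually pro-$2$ quotient of $\mathcal G$.

When two primes are allowed to ramify, there are general results. Chenevier~\cite{chenevier} and Chenevier--Clozel~\cite{cc} use automorphic forms of growing rank to show that the decomposition groups at the ramified primes are as large as possible. Their method observes one prime through the $\ell$-adic representations at the other, so it does not apply to $\mathcal G$. At an odd prime $q$, the decomposition group in $\mathcal G$ is a quotient of $\widehat\Z$, and the cyclotomic character shows that its pro-$2$ part is $\Z_2$. We know of no earlier proof that the remaining part is infinite.

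Our main result is Theorem~\ref{thm:main}. For each odd prime $n$, it produces irreducible $n$-dimensional mod $2$ representations over $\Q(\zeta_{2^m})$, unramified outside $2$, whose Frobenius classes at prescribed primes avoid any prescribed proper subvariety. The proof uses no machine computation.

We work with algebraic modular forms~\cite{gross2} on a definite unitary group. The trace of a Hecke operator is then a sum of class numbers, whose parity is out of reach. We remove these class numbers by multiplying with Drinfeld's spherical functions at auxiliary primes. On integral elements, these functions behave like pseudo-coefficients of the Steinberg representation, yet they leave the level unchanged. High in the cyclotomic tower there are no non-integral elements to contribute. What remains is the central term, whose valuation is given by Iwasawa theory.

Two natural statements are not proved here. We do not show that Frobenius elements generate all of $\widehat\Z$. Nor do we show that our representations have non-solvable image: Section~\ref{sec:image} leaves two possibilities for the image, and we cannot exclude the monomial one.

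\section{\bf Algebraic modular forms on a definite unitary group}\label{sec:forms}
Fix an odd prime $n$. For $m\ge3$, let $\zeta=\zeta_{2^m}$ and $E=\Q(\zeta)$, and let $F$ be the maximal real subfield of $E$. Put
$$N=[E:\Q]=2^{m-1},\qquad d=[F:\Q]=2^{m-2},\qquad \mu=\langle\zeta\rangle.$$
There is a unique prime $\mathfrak p$ of $F$ above $2$. It ramifies in $E$, and the residue field is $\F_2$. We write $v_2$ for the $2$-adic valuation.

Let $U$ be the unitary group over $F$ of the form $\sum_{i=1}^n z_i\bar z_i$ on $E^n$, and let $\A_f$ be the ring of finite adeles of $F$. A superscript $1$ denotes elements of norm one from $E$ to $F$. We define a level $K=\prod K_v\subset U(\A_f)$ as follows. For $v$ odd, $K_v=U(\OO_{F_v})$ is hyperspecial. At $\mathfrak p$, the group $K_{\mathfrak p}$ is the product of the centre $E^1_{\mathfrak p}$ with the special parahoric subgroup of $SU(F_{\mathfrak p})$ used in~\cite{gross3}. (The group $SU$ is quasi-split at $\mathfrak p$ because $n$ is odd.)

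The group $\Lambda=U(F)$ acts on $\Omega=U(\A_f)/K$ with finitely many orbits. Its stabilizers $\Lambda_x$ are finite and contain $\mu$. Let $M$ be the module of $\Z_{(2)}$-valued functions on $\Lambda\backslash\Omega$. The trace on $M$ of a compactly supported $K$-biinvariant function $f$ is
\begin{equation}\label{eq:trace}
\Tr f=\sum_{\delta}J_\delta(f),\qquad J_\delta(f)=\sum_{x\in\Lambda_\delta\backslash\Omega}\frac{f(x^{-1}\delta x)}{|\Lambda_\delta\cap\Lambda_x|}.
\end{equation}
Here $\delta$ runs over the conjugacy classes of $\Lambda$, all of which are semisimple, and $\Lambda_\delta$ is the centralizer of $\delta$. Only finitely many terms are nonzero. Up to a factor independent of $f$, the number $J_\delta(f)$ is the product of the local orbital integrals of $f$ at $\delta$.

\medskip
Let $X=\{\lambda\in\Z^n:\sum\lambda_i=0\}$, and write $x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. Then
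$$\mathcal C=\mathrm{Spec}\ \overline{\F}_2[X]^{S_n}$$
is the variety of semisimple conjugacy classes of $\PGL_n$. It is irreducible of dimension $n-1$.

Let $w$ be an odd prime of $E$ which is split over $F$. It identifies the corresponding local unitary group with $\GL_n(E_w)$. Let $\mathcal H_w$ be the algebra of $\Z_{(2)}$-valued spherical functions on $\GL_n(E_w)$ supported on matrices with unit determinant. The Satake transform is an isomorphism $\mathcal H_w\cong\Z_{(2)}[X]^{S_n}$, triangular for the dominance order. By Macdonald's formula~\cite[Chap.~V]{macdonald}, the transform of the double coset of type $\lambda$ is congruent, modulo $\mathrm Nw-1$, to the sum of the monomials in the $S_n$-orbit of $x^\lambda$. Since $\mathrm Nw\equiv1\bmod 2^m$, every $h\in\mathcal H_w$ satisfies
\begin{equation}\label{eq:ct}
h(1)\equiv\text{the constant term of the Satake transform of }h\pmod{2^m}.
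\end{equation}

Each system of Hecke eigenvalues in $M\otimes\overline{\Q}_2$ has an associated continuous representation $\Gal(\overline E/E)\to\GL_n(\overline{\Q}_2)$, unramified outside $2$. At each $w$ as above, the eigenvalues of the geometric Frobenius $\mathrm{Frob}_w$ are the Satake parameters, up to a common factor. This is due to Clozel, Harris, Kottwitz, Labesse, Shin, Taylor and others; see~\cite[Theorem~2.3]{guerberoff}. We write $\bar\rho$ for the semisimplified reduction of this representation, and $c_w(\bar\rho)\in\mathcal C$ for the class of $\bar\rho(\mathrm{Frob}_w)$.

\medskip
We need three lemmas. The first one controls the central term of~\eqref{eq:trace}.

\begin{lem}\label{lem:mass} Let $\mathfrak m=|\mu|\sum_{x\in\Lambda\backslash\Omega}|\Lambda_x|^{-1}$. If $r$ is an integer with $v_2(r-1)=m$, then $\mathfrak m\prod_{j=1}^{n-1}(1-r^j)$ is a $2$-adic unit.
\end{lem}

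\begin{proof} The group $E_{\mathfrak p}^1$ is pro-$2$ and $n$ is odd, so $\det K=\widehat\OO_E^1$. The determinant therefore maps $\Lambda\backslash\Omega$ onto $E^1\backslash\A_{E,f}^1/\widehat\OO_E^1$. By Hilbert's Theorem 90, the map $z\mapsto z/\bar z$ makes this group a quotient of the class group of $E$. Its order $h_1$ is thus odd, by Weber's theorem~\cite[Theorem~10.4]{washington}.

An element of $\Lambda$ whose determinant is everywhere a unit has determinant in $\mu$, and so lies in $\mu\times SU(F)$. It follows that the fibre through $gK$ is $SU(F)\backslash SU(\A_f)/(SU(\A_f)\cap gKg^{-1})$, and that $\Lambda_x=\mu\times(\Lambda_x\cap SU(F))$ for all $x$. Hence $\mathfrak m$ is $h_1$ times the mass of $SU$. The mass formula (\cite{gross3}, \cite[Proposition~2.13]{ghy}) gives
$$\mathfrak m=h_1\prod_{j=2}^n 2^{-d}\,|L_F(1-j,\chi^j)|,$$
where $\chi$ is the quadratic character of $E/F$.

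Up to an odd Euler factor, $L_F(1-j,\chi^j)$ is the product of the $2$-adic $L$-values $L_2(1-j,\psi)$ over the $d$ characters $\psi$ of $\Gal(F/\Q)$. By~\cite[Theorem~7.10 and Lemma~7.12]{washington}, the number $\frac12L_2(1-j,\psi)$ is a unit divided by $1-\psi(5)5^j$. As $\psi(5)$ runs over the $d$-th roots of unity, the $j$-th factor of $\mathfrak m$ has valuation $-v_2(5^{jd}-1)=-m-v_2(j)$. So $v_2(\mathfrak m)=-(n-1)m-v_2(n!)$.

On the other hand, $\prod_{j=1}^{n-1}(1-r^j)$ has valuation $(n-1)m+v_2((n-1)!)$. The two valuations cancel because $n$ is odd.
\end{proof}

The second lemma is a special case of a theorem of Drinfeld. We write $O_\delta$ for the orbital integral on $\GL_n(E_w)$, and $\mathbf 1$ for the unit of $\mathcal H_w$.

\begin{lem}\label{lem:drinfeld} Let $r=\mathrm Nw$ and $k\ge1$. Let $\varphi\in\mathcal H_w$ have Satake transform
$$\sum_{i=1}^n y_i^k,\qquad y_i=r^{n(n-1)/2}\,\frac{x_i^n}{x_1\cdots x_n}.$$
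Let $\delta\in\GL_n(E_w)$ be a semisimple element whose eigenvalues are units.
\begin{enumerate}
\item[(a)] If $E_w[\delta]$ is not a field, then $O_\delta(\varphi)=0$.
\item[(b)] If the characteristic polynomial of $\delta$ is irreducible modulo $w$, then $O_\delta(\varphi)=n\,O_\delta(\mathbf 1)$.
\item[(c)] We have $\varphi(1)=\prod_{j=1}^{n-1}(1-r^j)$.
\end{enumerate}
\end{lem}

\begin{proof} Drinfeld's function $f_t$ is the spherical function with Satake transform $r^{t(n-1)/2}\sum x_i^t$. Its orbital integrals are computed in~\cite[Chap.~4]{laumon}. For a semisimple $\gamma$ whose eigenvalues all have positive valuation, and whose determinant has valuation $t$, the result is as follows. The integral $O_\gamma(f_t)$ vanishes unless $E_w[\gamma]$ is a field. If it is a field, of residue degree $a$, and the centralizer of $\gamma$ is $\GL_e(E_w[\gamma])$, then
$$O_\gamma(f_t)=a\prod_{j=1}^{e-1}(1-r^{aj}),$$
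where maximal compact subgroups are given volume $1$.

For a uniformizer $\varpi$ we have $\varphi(g)=f_{nk}(\varpi^kg)$, so we apply this formula to $\gamma=\varpi^k\delta$. In case (b), the ring $\OO_{E_w}[\delta]$ is the maximal order of an unramified extension of degree $n$, so that $O_\delta(\mathbf 1)=1$.
\end{proof}

The third lemma says that bounded elements of $E$ have no denominators of small norm. Part (a) is the familiar sparseness of small cyclotomic integers. The pigeonhole argument in part (b) is in the spirit of Konyagin's work on exponential sums over small subgroups; see~\cite{ks}.

\begin{lem}\label{lem:denom} Fix an integer $B\ge1$, and let $E(B)$ be the set of elements of $E$ all of whose complex conjugates have absolute value at most $B$.
\begin{enumerate}
\item[(a)] The set $E(B)\cap\OO_E$ has at most $(2N+1)^{B^2}$ elements.
\item[(b)] Suppose that $m$ is large in terms of $B$. If $y\in E(B)$ and $\mathfrak ay\subset\OO_E$ for a nonzero ideal $\mathfrak a\subset\OO_E$ of norm less than $2^{N^{1/6}}$, then $y\in\OO_E$.
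\end{enumerate}
\end{lem}

\begin{proof} Write $y=\sum_{j=0}^{N-1}y_j\zeta^j$ with $y_j\in\Q$. The sum $\sum y_j^2$ is the mean of the squared absolute values of the conjugates of $y$, so it is at most $B^2$. If $y$ is integral, it is therefore a sum of $B^2$ elements of $\mu\cup\{0\}$. This proves (a).

For (b), subtract from each $y_j$ a nearest integer. We obtain $z\equiv y\bmod\OO_E$ with $|z_j|\le\frac12$ and $\sum z_j^2\le B^2$, and we must show that $z=0$. Put $t=\lceil N^{1/6}\rceil$, and let $D\subset\Z/N\Z$ be the set of $j$ with $|z_j|>1/(3t)$. Then $|D|\le9B^2t^2$, so $t(|D|^2+1)<N$ for large $m$. We can thus choose, one after another, distinct exponents $a_1,\dots,a_t\in\{0,\dots,N-1\}$ such that the translates $D+a_i$ are pairwise disjoint.

Since $2^t>\mathrm N\mathfrak a$, two of the subset sums of the $\zeta^{a_i}$ are congruent modulo $\mathfrak a$. Their difference is a nonzero element $c=\sum c_i\zeta^{a_i}$ of $\mathfrak a$, with $c_i\in\{0,\pm1\}$. Each coordinate of $cz$ is a signed sum of at most $t$ coordinates of $z$, of which at most one has its index in $D$. It therefore has absolute value at most $\frac12+\frac13<1$. But $cz$ is integral. Hence $cz=0$, and $z=0$.
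\end{proof}

\section{\bf Density of the Frobenius classes}\label{sec:main}

\begin{thm}\label{thm:main} Let $n$ be an odd prime, let $q_1,\dots,q_s$ be distinct odd primes, and let $Z$ be a proper Zariski closed subset of $\mathcal C^s$. For every sufficiently large $m$, and any primes $w_i\mid q_i$ of $E=\Q(\zeta_{2^m})$, there is a continuous irreducible representation
$$\bar\rho:\Gal(\overline E/E)\to\GL_n(\overline{\F}_2),$$
unramified outside $2$, such that $(c_{w_1}(\bar\rho),\dots,c_{w_s}(\bar\rho))\notin Z$.
\end{thm}

\begin{proof} \emph{Step 1: irreducibility.} We may add $5$ to the list of the $q_i$ if it is absent. The primes of $E$ above $5$ are the principal ideals $(2\pm\sqrt{-1})$. A character $\Gal(\overline E/E)\to\overline{\F}_2^\times$ has odd order, and the units at the prime above $2$ form a pro-$2$ group. If such a character is unramified outside $2$, it is therefore unramified everywhere, and trivial on the Frobenius at a principal prime.

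Apply this to the determinants of $\bar\rho$ and of a subrepresentation. If $\bar\rho$ is reducible, we find that its Frobenius class above $5$ is a zero of
$$\prod_{\emptyset\ne I\subsetneq\{1,\dots,n\}}\Big(\frac{\prod_{i\in I}x_i^n}{(x_1\cdots x_n)^{|I|}}-1\Big),$$
which is a nonzero function on $\mathcal C$. After enlarging $Z$, we may thus ignore the irreducibility requirement.

Put $W=S_n^s$. Take a nonzero function on $\mathcal C^s$ vanishing on $Z$, form its norm down to $\F_2$, and lift the result to $P\in\Z[X^s]^W$. We take $m$ so large that no $q_i$ is $-1$ modulo $2^m$. Then every $w_i$ is split over $F$. We argue by contradiction, and assume:
\begin{quote}
$(*)$ for every eigensystem in $M\otimes\overline{\Q}_2$, the value of $P$ at its Satake parameters at $w_1,\dots,w_s$ has positive valuation.
\end{quote}

\medskip
\emph{Step 2: a Hecke operator.} Choose $\lambda\in X^s$ such that the coefficient of $x^\lambda$ in $P$ is odd, and choose a power $k$ of $2$ with $k>|W|$. Both are independent of $m$, and we assume that $k\mid 2^m$. Let $h\in\bigotimes_i\mathcal H_{w_i}$ have Satake transform
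\begin{equation}\label{eq:h}
\sum_{\lambda'\in W\lambda}\big(P\,x^{-\lambda'}\big)^k .
\end{equation}
The constant term of~\eqref{eq:h} is $|W\lambda|$ times the coefficient of $x^{k\lambda}$ in $P^k$. That coefficient is odd, since $P(x)^k\equiv P(x^k)\bmod 2$. By~\eqref{eq:ct},
\begin{equation}\label{eq:h1}
h(1)\not\equiv0\pmod k .
\end{equation}

The types of the double cosets in the support of $h$ are bounded independently of $m$. Hence there is an integer $b\ge1$, a power of $q_1\cdots q_s$ independent of $m$, which clears the denominators of the characteristic polynomial of every element in the support of $h$. Let $\mathcal P$ be the set of monic polynomials of degree $n$ with coefficients in $b^{-1}\OO_E\cap E(2^n)$. By Lemma~\ref{lem:denom}(a), we have $|\mathcal P|\le N^A$ for a constant $A$ independent of $m$.

\medskip
\emph{Step 3: auxiliary primes.} Let $\mathcal R$ be the set of primes
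$$r\le\exp(N^{1/8}),\qquad r\equiv1+2^m\pmod{2^{m+1}},$$
which are prime to $b$ and to the discriminants of all the irreducible members of $\mathcal P$. These discriminants have bounded denominators and bounded conjugates, so the last condition removes $O(N^{A+1})$ primes. By the Siegel--Walfisz theorem, $|\mathcal R|>|\mathcal P|$ for large $m$.

Each $r\in\mathcal R$ splits completely in $E$. Fix a prime $w_r$ above it, and let $\varphi_r\in\mathcal H_{w_r}$ be the function of Lemma~\ref{lem:drinfeld}, for our value of $k$. We say that $p\in\mathcal P$ is \emph{inert at $r$} if it is irreducible modulo $w_r$. Since $|\mathcal R|>|\mathcal P|$, we can choose $r_0\in\mathcal R$ such that
\begin{equation}\label{eq:r0}
\text{every $p\in\mathcal P$ which is inert at $r_0$ is inert at some other prime of $\mathcal R$.}
\end{equation}
For $J\subset\mathcal R$, put $\varphi_J=\prod_{r\in J}\varphi_r$.

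\medskip
\emph{Step 4: the spectral side.} We claim that $(*)$ implies
\begin{equation}\label{eq:spectral}
\Tr(h\varphi_J)\equiv0\pmod k\qquad\text{for all }J\subset\mathcal R.
\end{equation}
By~\eqref{eq:h} and the definition of $\varphi_r$, this trace is $\sum\alpha^k$, where $\alpha$ runs over the numbers
$$P(x)\,x^{-\lambda'}\prod_{r\in J}y_{r,i_r},\qquad \lambda'\in W\lambda,\quad 1\le i_r\le n.$$
These are evaluated at the Satake parameters of each eigensystem, counted with its multiplicity in $M\otimes\overline{\Q}_2$. For a single eigensystem, the elementary symmetric functions of these numbers are the eigenvalues of fixed Hecke operators on $M$. Taken together, the $\alpha$ are therefore the roots of a monic polynomial over $\Z_2$.

The power sums $s_j=\sum\alpha^j$ of such a polynomial satisfy the Gauss congruences $s_{2^e}\equiv s_{2^{e-1}}\bmod 2^e$. So $s_k\equiv s_{2^e}\bmod k$ whenever $2^e\ge k$. By $(*)$, every $\alpha$ has positive valuation, and $s_{2^e}\to0$ as $e\to\infty$. This proves~\eqref{eq:spectral}.

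\medskip
\emph{Step 5: the geometric side.} Let $J\subset\mathcal R\setminus\{r_0\}$ satisfy $|J|\le\log_2|\mathcal P|$. Suppose that $\delta\in\Lambda$ contributes to the trace formula~\eqref{eq:trace} for $h\varphi_{r_0}\varphi_J$, and let $y$ be a coefficient of its characteristic polynomial. As $U$ is definite, $by\in E(2^nb)$. The supports of the $\varphi_r$ show that $\mathfrak a\,by\subset\OO_E$, where
$$\mathfrak a=\prod_{r\in J\cup\{r_0\}}(w_r\bar w_r)^{kn^2},\qquad\log\mathrm N\mathfrak a=O(N^{1/8}\log N).$$
For large $m$, Lemma~\ref{lem:denom}(b) gives $by\in\OO_E$. So the characteristic polynomial $p_\delta$ lies in $\mathcal P$. Moreover $\det\delta$ is a unit at all finite places, because all our Hecke operators are supported on matrices with unit determinant.

Let $\mathcal D$ be the set of conjugacy classes with these two properties. For $\delta\in\mathcal D$, the eigenvalues of $\delta$ are units at every $w_r$, so Lemma~\ref{lem:drinfeld} applies. Since $n$ is prime, $E_{w_r}[\delta]$ is a field only if $\delta$ is scalar or $p_\delta$ is irreducible over $E_{w_r}$. In the first case $\delta\in\mu$. In the second case $p_\delta$ is inert at $r$, because its discriminant is a unit at $w_r$. We get
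$$\Tr(h\varphi_{r_0}\varphi_J)=\sum_{\delta\in\mathcal D}J_\delta(h)\,\varepsilon_\delta(r_0)\prod_{r\in J}\varepsilon_\delta(r),\qquad
\varepsilon_\delta(r)=\begin{cases}\prod_{j=1}^{n-1}(1-r^j)&\text{if }\delta\in\mu,\\ n&\text{if $p_\delta$ is inert at $r$},\\ 0&\text{otherwise.}\end{cases}$$

The group $\mu$ acts on $\mathcal D$ by multiplication. The action is free, as one sees on determinants, and it does not change the summands. Setting $a_\delta=|\mu|\,J_\delta(h)\,\varepsilon_\delta(r_0)$, we obtain
\begin{equation}\label{eq:geometric}
\Tr(h\varphi_{r_0}\varphi_J)=\sum_{\delta\in\mathcal D/\mu}a_\delta\prod_{r\in J}\varepsilon_\delta(r).
\end{equation}

All the $a_\delta$ lie in $\Z_{(2)}$. Indeed, if $\delta\notin\mu$ and $a_\delta\ne0$, then $E[\delta]$ is a field of odd degree $n$ over $E$. Its roots of unity of $2$-power order lie in $E$. So $\mu$ has odd index in each finite group $\Lambda_\delta\cap\Lambda_x\subset E[\delta]^\times$, and integrality follows from~\eqref{eq:trace}. For $\delta=1$ we have
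$$a_1=h(1)\cdot\mathfrak m\prod_{j=1}^{n-1}(1-r_0^j).$$
By Lemma~\ref{lem:mass} and~\eqref{eq:h1}, this is an element of $\Z_{(2)}$ which is nonzero modulo $k$.

\medskip
\emph{Step 6: separating the terms.} Define the \emph{type} of $\delta$ to be the vector
$$\big(\varepsilon_\delta(r)\bmod k\big)_{r\in\mathcal R\setminus\{r_0\}}.$$
Its entries are $0$ or $n$, and there are at most $|\mathcal P|$ types. For a type $\tau$, let $\nu(\tau)\in\Z/k\Z$ be the sum of the $a_\delta$ over the $\delta\in\mathcal D/\mu$ of type $\tau$. The identity has type $0$. By~\eqref{eq:r0}, it is the only element of $\mathcal D/\mu$ of type $0$ with $a_\delta\ne0$. Hence $\nu(0)=a_1\ne0$, and the set of types with $\nu(\tau)\neq0$ is not empty.

We now use the halving argument that gives the minimum distance of Reed--Muller codes. As long as this set has more than one element, pick a coordinate $r$ on which it is not constant, split it according to that coordinate, and keep the smaller part. After at most $\log_2|\mathcal P|$ steps, a single type $\tau$ remains. Let $I$ be the set of coordinates used. For $r\in I$, put $\psi_r=\varphi_r$ if $\tau_r=n$, and $\psi_r=n-\varphi_r$ if $\tau_r=0$. The operator
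$$f=h\,\varphi_{r_0}\prod_{r\in I}\psi_r$$
is an integral linear combination of the $h\varphi_{r_0}\varphi_J$ with $J\subset I$. By~\eqref{eq:geometric},
$$\Tr f\equiv n^{|I|}\,\nu(\tau)\not\equiv0\pmod k.$$
This contradicts~\eqref{eq:spectral}. So $(*)$ is false, and some eigensystem gives a representation $\bar\rho$ whose tuple of Frobenius classes is not a zero of $P$.
\end{proof}

\begin{cor}\label{cor:frob} Let $q$ be an odd prime and $D\ge1$. There is a finite Galois extension of $\Q$, ramified at $2$ only, in which the residue degree of $q$ has an odd divisor greater than $D$. Equivalently, the prime-to-$2$ part of a decomposition group at $q$ in $\mathcal G$ is infinite.
\end{cor}

\begin{proof} The semisimple classes of order at most $D$ form a finite subset $Z$ of $\mathcal C$. Let $\bar\rho$ be given by Theorem~\ref{thm:main} for $Z$ and a prime $w\mid q$. The semisimple part of $\bar\rho(\mathrm{Frob}_w)$ has order greater than $D$, and this order is odd because the coefficients have characteristic $2$. The Galois closure over $\Q$ of the field cut out by $\bar\rho$ is ramified at $2$ only. In it, the residue degree of $q$ is a multiple of this order.
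\end{proof}

\section{\bf The image of the representations}\label{sec:image}
In this section, we use the freedom in the choice of $Z$ to restrict the possible images.

\begin{prop}\label{prop:image} In Theorem~\ref{thm:main}, one can further require that one of the following holds:
\begin{enumerate}
\item[(a)] the image of $\bar\rho$ has a composition factor $\mathbf{PSL}_n(\F_{2^a})$ or $\mathbf{PSU}_n(\F_{2^a})$, for some $a\ge1$;
\item[(b)] $\bar\rho$ is induced from a character of an extension of $E$ of degree $n$.
\end{enumerate}
\end{prop}

\begin{proof} We may assume that $s\ge1$. Let $H$ be the image of $\bar\rho$, and suppose that (b) fails. As $n$ is prime, Clifford theory shows that every normal subgroup of $H$ is scalar or irreducible.

By Larsen and Pink~\cite[Theorem~0.2]{lp}, the group $H$ has normal subgroups $H_3\subset H_2\subset H_1$ with the following properties: $H_3$ is a $2$-group, $H_2/H_3$ is abelian of odd order, $H_1/H_2$ is a product of simple groups of Lie type in characteristic $2$, and $[H:H_1]$ divides an integer $e$ depending only on $n$. Irreducibility forces $H_3=1$, and then $H_2$ is scalar.

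Put $g=\bar\rho(\mathrm{Frob}_{w_1})^e\in H_1$. The $e$-th power map on $\mathcal C$ is finite. By enlarging $Z$ in advance, we can therefore make the class of $g$ avoid any proper closed subset of $\mathcal C$ that depends only on $n$. In particular, we may assume that $g$ is not scalar. Then $H_1$ is irreducible. Since $n$ is prime, the representation is not a nontrivial tensor product, so $S=H_1/H_2$ is simple.

By requiring $g$ to have large order, we exclude the finitely many $S$ with an exceptional Schur multiplier. By Steinberg's theorems~\cite{steinberg}, the projective representation of $S$ then extends to an irreducible representation of the corresponding simply connected algebraic group $G$. As its dimension is prime, this extension is a Frobenius twist of a restricted representation. So the image of $G$ in $\PGL_n$ belongs to one of finitely many conjugacy classes of subgroups.

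A connected irreducible subgroup of $\PGL_n$ of rank $n-1$ is the whole group. Hence the proper subgroups on this finite list map into a proper closed subset of $\mathcal C$, which we may require $g$ to avoid. Thus $G$ has type $A_{n-1}$, and (a) holds.
\end{proof}

\begin{rem}\rm If (a) occurred for infinitely many $n$, every finite group would be a subquotient of $\mathcal G$. We have not been able to prove this. The difficulty in (b) comes from extensions of degree $n$ with dihedral Galois closure, whose quadratic resolvent is $E(\sqrt u)$ for a unit $u$ of $F$. The number of these quadratic extensions is exponential in $[F:\Q]$, whereas Theorem~\ref{thm:main} imposes conditions at a bounded number of primes.
\end{rem}

\end{document}
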